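\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{A short proof of continuity in the plane\\ for a very degenerate elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Santambrogio and Vespri studied the planar equation $\nabla\cdot(F(\nabla u))=f$ when ellipticity holds only for $|\nabla u|>1$, and proved that $g(\nabla u)$ is continuous for every continuous $g$ vanishing on the unit ball. We give a short proof of their theorem by an integration by parts on discs. It uses no De Giorgi iteration, Harnack inequality, maximum principle or regularization.

\section{Introduction}

The subject of this note is the equation
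\begin{equation}\label{eq}
\nabla\cdot(F(\nabla u))=f
\end{equation}
in a planar domain, with $F=\nabla H$ and $H$ convex. It is the Euler--Lagrange equation of $\int H(\nabla u)+\int fu$. If $D^2H$ lies between two positive multiples of the identity, the H\"older continuity of $\nabla u$ goes back to Morrey \cite{Mor} and Nirenberg \cite{Nir} (see also \cite[Chapter 12]{GT}). We are interested in equations that lose their ellipticity on a whole ball of gradients. The model, which arises in congested transport \cite{BCS}, is
$$H_{(q)}(z)=\frac1q(|z|-1)_+^q,\qquad q\ge2.$$
Here the equation gives no control on the oscillations of $\nabla u$ inside the unit ball $B_1$, so one looks at functions of $\nabla u$ which ignore these values.

Santambrogio and Vespri \cite{SV} proved that, if $f\in L^{2+\ve}$ and $F(\nabla u)\in H^1\cap L^\infty$, then $g(\nabla u)$ is continuous for every continuous $g$ vanishing on $B_1$. Their main step is a logarithmic modulus of continuity for the truncated derivatives $(\partial_eu-1-\delta)_+$. It comes from two De Giorgi iterations and an alternative, at each scale, between decay of the oscillation and concentration of energy in an annulus.

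Colombo and Figalli \cite{CF} extended the theorem to every dimension, without the $H^1$ assumption, by combining the weak Harnack inequality with an improvement of flatness. Systems and $x$-dependent integrands were treated in \cite{BDGP} and \cite{Str}, by separating a degenerate and a non-degenerate regime and using De Giorgi's method. These papers also prove H\"older estimates for truncations of the gradient. In the plane, more general degeneracies are studied in \cite{DSS,Lle,LL,Lac}, for zero or constant right-hand sides. A basic tool there is Lebesgue's observation that an $H^1$ function obeying maximum and minimum principles is continuous.

We show that the theorem of \cite{SV} follows from the oldest planar method. In that method, due to Morrey and Nirenberg, the energy in a disc is written as a boundary integral, and this gives a differential inequality in the radius. In the version of Piccinini and Spagnolo \cite{PS}, one subtracts from the solution its mean value on each circle, which is allowed because the flux through the circle is zero. Our observation is that one can subtract the \emph{minimum} instead. For a truncated derivative, the boundary integrand then vanishes at every point where the equation may degenerate. We do not know of an earlier use of this remark for \eqref{eq}. The truncated derivatives themselves, and the fact that they are Lipschitz functions of $F(\nabla u)$, are ideas from \cite{SV}.

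We obtain the full statement of \cite{SV}, with a H\"older modulus in place of the logarithmic one. All the estimates are interior. The next section fixes the hypotheses and describes the steps.

\section{Setting, hypotheses and plan of the proof}

Throughout, $\Omega\subset\R^2$ is open, $f\in L^{2+\ve}(\Omega)$ with $\ve>0$, and $\beta=\ve/(2+\ve)$. The function $H$ is convex, its Hessian is bounded on bounded sets (that is, $H\in C^{1,1}_{\loc}$), and
\begin{equation}\label{ell}
\text{for every $\delta>0$ there is $c_\delta>0$ with }\ D^2H\ge c_\delta I\ \text{ a.e. on }\{|z|>1+\delta\}.
\end{equation}
A solution is a function $u\in W^{1,1}_{\loc}(\Omega)$ such that $\sigma:=F(\nabla u)$ is locally integrable and $\nabla\cdot\sigma=f$ in the sense of distributions. We call a function continuous when it has a continuous representative.

Let $\ell_\delta(z,w)$ be the length of the part of the segment $[z,w]$ lying outside $\overline B_{1+\delta}$. Integrating $D^2H$ along the segment (after mollifying $H$, if it is not $C^2$) gives
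\begin{equation}\label{mon}
(F(z)-F(w))\cdot(z-w)\ge c_\delta\,\ell_\delta(z,w)\,|z-w|.
\end{equation}
In particular $|F(z)-F(0)|\ge c_1(|z|-2)$, so $\nabla u$ is bounded if and only if $\sigma$ is.

\paragraph{Strategy.} Given a unit vector $e$ and $\delta>0$, put $v_\delta=(\partial_eu-1-\delta)_+$. If $\sigma\in H^1_{\loc}$, differentiating the equation shows that the field
\begin{equation}\label{X}
X=\partial_e\sigma-fe\in L^2_{\loc}\qquad\text{satisfies}\qquad\nabla\cdot X=0\ \text{ in the whole of }\Omega.
\end{equation}
Ellipticity will be used only in the form
\begin{equation}\label{str}
\partial_e\sigma\cdot\nabla v_\delta\ge c_\delta|\nabla v_\delta|^2,\qquad|\partial_e\sigma|\le\bar C|\nabla v_\delta|\qquad\text{a.e. on }\{v_\delta>0\}.
\end{equation}
Call a solution \emph{regular} if $H\in C^2$, $u\in H^2_{\loc}$ and $D^2H(\nabla u)\le\bar CI$. In this case $\sigma,v_\delta\in H^1_{\loc}$, and \eqref{str} follows from the chain rule $\partial_e\sigma=D^2H(\nabla u)\nabla\partial_eu$.

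Section 3 shows that \eqref{X} and \eqref{str} force $v_\delta$ to be H\"older continuous. Section 4 checks \eqref{str} for every solution with $\sigma\in H^1\cap L^\infty$. Section 5 passes from $v_\delta$ to $g(\nabla u)$ and completes the proof. Section 6 contains two consequences, which are not needed for the main theorem.

\section{H\"older continuity of $v_\delta$ in the plane}

The following lemma is the core of the proof. Note that it assumes no pointwise bound on $X$ in the set $\{v=0\}$.

\begin{lemma}\label{decay}
Let $B_R$ be a disc, $0\le v\in H^1(B_R)$ and $f\in L^{2+\ve}(B_R)$. Let $X\in L^2(B_R;\R^2)$ be divergence-free. Suppose that, for some $c,\bar C>0$,
\begin{equation}\label{hyp}
X\cdot\nabla v\ge c|\nabla v|^2-|f||\nabla v|,\qquad|X|\le\bar C|\nabla v|+|f|\qquad\text{a.e. on }\{v>0\}.
\end{equation}
Then there are $\alpha\in(0,1)$ and $C$, depending only on $c,\bar C,\ve$, such that on the concentric discs $B_r$, $0<r\le R$,
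$$\int_{B_r}|\nabla v|^2\le C\Big(\frac rR\Big)^{2\alpha}\Big(\|\nabla v\|_{L^2(B_R)}^2+R^{2\beta}\|f\|_{L^{2+\ve}(B_R)}^2\Big).$$
\end{lemma}

\begin{proof}
Set $E(r)=\int_{B_r}(|\nabla v|^2+f^2)$ and let $n$ be the outer normal to $\partial B_r$. Test $\nabla\cdot X=0$ with $\eta v$ and with $\eta$, where $\eta$ is a radial cutoff approaching the indicator of $B_r$. For a.e. $r$ this gives
$$\int_{B_r}X\cdot\nabla v=\int_{\partial B_r}v\,X\cdot n,\qquad\int_{\partial B_r}X\cdot n=0.$$
For a.e. $r$, moreover, $v$ is absolutely continuous on $\partial B_r$ and \eqref{hyp} holds at almost every point of $\partial B_r\cap\{v>0\}$. Fix such an $r$ and let $m=\min_{\partial B_r}v\ge0$. On this circle
$$0\le v-m\le v\qquad\text{and}\qquad v-m\le\int_{\partial B_r}|\nabla v|.$$
By the first of these, $v-m$ is nonzero only at points where $v>0$, and there \eqref{hyp} bounds $|X|$. Hence, using Cauchy--Schwarz in the last step,
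$$\int_{B_r}X\cdot\nabla v=\int_{\partial B_r}(v-m)\,X\cdot n\le\int_{\partial B_r}|\nabla v|\ \int_{\partial B_r}\big(\bar C|\nabla v|+|f|\big)\le4\pi(1+\bar C)\,rE'(r).$$
On the other hand $\nabla v=0$ a.e. on $\{v=0\}$, so that $X\cdot\nabla v\ge\frac c2|\nabla v|^2-\frac1{2c}f^2$ a.e. in $B_R$. Put $N=\pi\|f\|^2_{L^{2+\ve}(B_R)}$; by H\"older's inequality, $\int_{B_r}f^2\le Nr^{2\beta}$. Altogether, for some $K=K(c,\bar C)$,
$$E(r)\le K\big(rE'(r)+Nr^{2\beta}\big)\qquad\text{for a.e. }r\in(0,R).$$
With $\alpha=\min\{1/(2K),\beta/2\}$ this implies $(r^{-2\alpha}E)'\ge-Nr^{2\beta-2\alpha-1}$. Integrating from $r$ to $R$, we get
$$E(r)\le(r/R)^{2\alpha}\big(E(R)+\beta^{-1}NR^{2\beta}\big).$$
Since $E(R)\le\|\nabla v\|^2_{L^2(B_R)}+NR^{2\beta}$, the lemma follows.
\end{proof}

We combine this with Morrey's embedding \cite[Theorem 7.19]{GT}, in the following form. Let $B$ be a disc, $v\in H^1(B)$ and $0<\alpha<1$. If $\int_{B_r(x)}|\nabla v|^2\le A^2r^{2\alpha}$ for all discs $B_r(x)\subset B$, then $v$ is continuous and its oscillation on each such disc is at most $C(\alpha)Ar^\alpha$.

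\begin{theorem}\label{holder}
Let $u$ be a solution of \eqref{eq} such that $\sigma$ and $v_\delta$ belong to $H^1_{\loc}(\Omega)$ and satisfy \eqref{str}. Then $v_\delta$ is continuous. Whenever $B_{2R}=B_{2R}(x_0)\Subset\Omega$ and $0<r\le R$,
\begin{equation}\label{est}
\osc_{B_r(x_0)}v_\delta\le C\Big(\frac rR\Big)^\alpha\Big(\|\nabla v_\delta\|_{L^2(B_{2R})}+R^\beta\|f\|_{L^{2+\ve}(B_{2R})}\Big),
\end{equation}
where $\alpha\in(0,1)$ and $C$ depend only on $c_\delta,\bar C,\ve$.
\end{theorem}

\begin{proof}
By \eqref{str}, the function $v_\delta$ and the field $X$ of \eqref{X} satisfy \eqref{hyp} with $c=c_\delta$. Apply Lemma \ref{decay} in $B_R(x)$ for each $x\in B_R(x_0)$, and then Morrey's embedding in $B_R(x_0)$.
\end{proof}

The logarithmic modulus of \cite[Theorem 8]{SV} is an a priori estimate for regular solutions (see Section 2 of that paper). Since $t^\alpha\le C(\alpha)|\ln t|^{-1/2}$ for $0<t<1$, it is contained in \eqref{est}, with a constant depending on the same quantities.

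\section{From $F(\nabla u)$ to the inequalities for $v_\delta$}

A solution need not have second derivatives. We replace $\nabla u$ by a Sobolev field which agrees with it wherever $v_\delta>0$.

\begin{lemma}\label{chain}
Let $u$ be a solution of \eqref{eq} with $\sigma\in H^1\cap L^\infty$. Let $M=\|\nabla u\|_{L^\infty}$ and let $\bar C$ be a Lipschitz constant for $F$ on $\overline B_M$. Then, for every $e$ and $\delta$, we have $v_\delta\in H^1_{\loc}(\Omega)$ and \eqref{str} holds.
\end{lemma}

\begin{proof}
Rotate the coordinates so that $e=e_1$, and write $v=v_\delta$. Let $\Phi(z)=\chi(|z|)z$, where $\chi$ is Lipschitz, $0\le\chi\le1$, $\chi=0$ on $[0,1+\delta/2]$ and $\chi=1$ on $[1+\delta,\infty)$. The map $\Phi$ is Lipschitz and vanishes on $\overline B_{1+\delta/2}$, so \eqref{mon} gives
$$|\Phi(z)-\Phi(w)|\le\mathrm{Lip}(\Phi)\,\ell_{\delta/2}(z,w)\le C|F(z)-F(w)|.$$
The difference quotients of $Z:=\Phi(\nabla u)$ are thus dominated by those of $\sigma$, and $Z\in H^1_{\loc}$. By construction $v=(Z_1-1-\delta)_+$, so $v\in H^1_{\loc}$. On the set $\{v>0\}$ we have $Z=\nabla u$ and $\nabla v=\nabla Z_1$ almost everywhere.

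Next we check that $Z$ is curl-free on this set. Take $\varphi\in C_c^\infty(\Omega)$ and $\psi=\varphi v$. Then $\psi\in H^1$ has compact support, and $\nabla\psi=0$ a.e. on $\{v=0\}$. Since $\nabla u$ is curl-free in the sense of distributions,
$$0=\int(\partial_2\psi\,\partial_1u-\partial_1\psi\,\partial_2u)=\int(\partial_2\psi\,Z_1-\partial_1\psi\,Z_2)=\int\varphi\,v\,(\partial_1Z_2-\partial_2Z_1).$$
As $\varphi$ is arbitrary, $\partial_1Z=\nabla Z_1=\nabla v$ a.e. on $\{v>0\}$.

Finally, on almost every line parallel to $e_1$, both $Z$ and $\sigma$ are locally absolutely continuous, and $\sigma=F(Z)$ on the relatively open set where $Z_1>1+\delta$. If $x$ and $y$ belong to this set, the segment $[Z(x),Z(y)]$ does not meet $\overline B_{1+\delta}$. By \eqref{mon} and the choice of $\bar C$,
\begin{gather*}
(\sigma(y)-\sigma(x))\cdot(Z(y)-Z(x))\ge c_\delta|Z(y)-Z(x)|^2,\\
|\sigma(y)-\sigma(x)|\le\bar C|Z(y)-Z(x)|.
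\end{gather*}
Pass to difference quotients, let $y\to x$, and use $\partial_1Z=\nabla v$. This gives \eqref{str}.
\end{proof}

\section{From $v_\delta$ to functions of $\nabla u$}

The last step is a density argument.

\begin{lemma}\label{SW}
Let $z:\Omega\to\R^2$ be bounded and measurable. Suppose that $(z\cdot e-k)_+$ is continuous for all $|e|=1$ and $k>1$. Then $g(z)$ is continuous for every $g\in C(\R^2)$ vanishing on $B_1$.
\end{lemma}

\begin{proof}
Choose $M>1$ with $|z|\le M$, and let $Q$ be the compact Hausdorff space obtained from $\overline B_M$ by collapsing $\overline B_1$ to a point. Both $g$ and the functions $h_{e,k}(a)=(a\cdot e-k)_+$, $k>1$, are continuous on $Q$.

The $h_{e,k}$ separate the points of $Q$. Indeed, let $a\ne b$ with $|a|\ge|b|$ and $|a|>1$, and take $e=a/|a|$. Then $b\cdot e<|a|$, and any $k$ with $\max\{1,b\cdot e\}<k<|a|$ gives $h_{e,k}(a)>0=h_{e,k}(b)$. By the Stone--Weierstrass theorem, $g$ is a uniform limit on $\overline B_M$ of polynomials in finitely many $h_{e,k}$. Hence $g(z)$ is a limit in $L^\infty(\Omega)$ of continuous functions.
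\end{proof}

We have reached the main theorem, which is \cite[Theorem 11]{SV}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be open, and let $H$ be a convex function satisfying \eqref{ell}, with $D^2H$ bounded on bounded sets. Let $u$ solve \eqref{eq} with $F=\nabla H$, $f\in L^{2+\ve}(\Omega)$ and $F(\nabla u)\in H^1\cap L^\infty$. Then $g(\nabla u)$ is continuous in $\Omega$ for every continuous $g:\R^2\to\R$ vanishing on $B_1$. Moreover, each $v_\delta$ satisfies the H\"older estimate \eqref{est}.
\end{theorem}

\begin{proof}
By Lemma \ref{chain} and Theorem \ref{holder}, for every $e$ and $\delta$ the function $v_\delta$ is continuous and satisfies \eqref{est}. Since $\nabla u$ is bounded, Lemma \ref{SW} applies to $z=\nabla u$.
\end{proof}

The result is uniform in $u$. The polynomials in Lemma \ref{SW} depend only on $g$ and $M$, and \eqref{str} gives $|\nabla v_\delta|\le c_\delta^{-1}|\partial_e\sigma|$. So the modulus of continuity of $g(\nabla u)$ depends only on $g$, $H$, $\ve$, the norms of $f$ and $\sigma$, and the distance to $\partial\Omega$.

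\section{Applications}

Theorem \ref{holder} also yields the planar case of the improvement found in \cite{CF}, for the integrands considered here. The regularization below is the usual one (compare \cite{CF,LL,Str}).

\begin{theorem}\label{lip}
If the assumption $F(\nabla u)\in H^1$ is dropped from Theorem \ref{main}, each $v_\delta$ is still locally H\"older continuous and $g(\nabla u)$ is still continuous.
\end{theorem}

\begin{proof}
Fix $e$, $\delta$, a disc $B\Subset\Omega$ and $M\ge2$ with $|\nabla u|\le M$. Take $\zeta\in C^\infty_c(\R^2)$ equal to $1$ on $B_{2M}$, and replace $H$ by $\zeta H+L(|z|-M)_+^2$ with $L=1+\|D^2(\zeta H)\|_{L^\infty}$. This leaves $F$ unchanged on $\overline B_M$, preserves convexity and \eqref{ell} (with $\min\{c_\delta,1\}$ as the new $c_\delta$), and makes $D^2H$ globally bounded.

Let $H_j=H*\rho_j+|z|^2/(2j)$ and $F_j=\nabla H_j$, where $\rho_j$ is a mollifier supported in $B_{1/j}$ and $j>2/\delta$. With constants independent of $j$,
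$$j^{-1}I\le D^2H_j\le\bar CI,\qquad D^2H_j\ge c_{\delta/2}I\ \text{ outside }B_{1+\delta},\qquad|F_j-F|\le C/j\ \text{ on }\overline B_M.$$
Let $u_j$ minimize $\int_B(H_j(\nabla w)+fw)$ over $w\in u+H^1_0(B)$. It solves $\nabla\cdot(F_j(\nabla u_j))=f$. Since $H_j$ is smooth and uniformly convex with bounded Hessian, and $f\in L^2(B)$, we have $u_j\in H^2_{\loc}(B)$ by difference quotients \cite[Section 8.3.1]{Eva}. So $u_j$ is a regular solution. Testing both equations with $u_j-u$, we find
$$J_j:=\int_B(F_j(\nabla u_j)-F_j(\nabla u))\cdot\nabla(u_j-u)=\int_B(F-F_j)(\nabla u)\cdot\nabla(u_j-u)\le\frac Cj\|\nabla(u_j-u)\|_{L^2}.$$
As $J_j\ge j^{-1}\|\nabla(u_j-u)\|_{L^2}^2$, it follows that $J_j\le C^2/j$. The function $w_j=(\partial_eu_j-1-\delta)_+$ satisfies $|w_j-v_\delta|\le\ell_\delta(\nabla u_j,\nabla u)$. Hence \eqref{mon}, applied to $F_j$, gives $c_{\delta/2}\|w_j-v_\delta\|^2_{L^2(B)}\le J_j\to0$.

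Now test \eqref{X}, written for $u_j$, with $\eta^2w_j$, where $\eta\in C^\infty_c(B)$. By \eqref{hyp} and Young's inequality,
$$\int\eta^2|\nabla w_j|^2\le C\int\big(w_j^2|\nabla\eta|^2+\eta^2f^2\big).$$
Thus $(w_j)$ is bounded in $H^1_{\loc}(B)$. By Theorem \ref{holder} it is locally uniformly H\"older continuous, and so its limit $v_\delta$ is locally H\"older continuous. Lemma \ref{SW} concludes the proof.
\end{proof}

Finally, let $1<p\le2$ and let $q$ be the conjugate exponent. In the congestion model of \cite{BCS}, the field $\bar\sigma$ which minimizes $\int(|\sigma|+\frac1p|\sigma|^p)$ under the constraints $\nabla\cdot\sigma=f$ in $\Omega$ and $\sigma\cdot n=0$ on $\partial\Omega$ has the form $\nabla H_{(q)}(\nabla u)$. The function $H_{(q)}$ satisfies our hypotheses, and its gradient vanishes on $B_1$. By Theorem \ref{lip}, in two dimensions and for $f\in L^{2+\ve}$, the field $\bar\sigma$ is continuous in every open set where it is bounded.

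\end{document}
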